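# Free boundaries and Fick's law for two interacting species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each site of a $d$-dimensional cylinder holds a particle of colour $a$ or $b$. Neighbouring particles exchange positions at rates that depend on the surrounding colours. The rates are reversible for Bernoulli measures and need be neither attractive nor gradient. In each row the rightmost $a$ particle and the leftmost $b$ particle change colour at rate $\lambda$. We prove that the hydrodynamic limit is the unique global weak solution of a nonlinear diffusion equation with two free boundaries, and that the extreme particles converge to these boundaries. We also prove Fick's law: in the stationary state, $\lambda$ times the mean overlap of the species converges, as $\lambda\to0$, to the integral of the Green–Kubo diffusivity.

*MSC:* 60K35, 82C22, 35R35. *Keywords:* hydrodynamic limit, topological interactions, non-gradient systems, free boundaries, Fick's law.

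## 1. Introduction

We study a lattice filled with particles of two colours, one particle per site, with only $a$'s far to the left and only $b$'s far to the right. Neighbouring particles exchange positions at a rate that depends on the colours around them, and this mixes the species. A second mechanism separates them. In each horizontal row the rightmost $a$, at position $X$, turns into a $b$ at rate $\lambda$, and the leftmost $b$, at position $Y$, turns into an $a$ at the same rate.

De Masi and Ferrari [9] studied this competition for coloured independent walks on $\mathbb Z$, with the aim of determining the evolution of the overlap $X-Y$. They proved that a hydrodynamic limit exists, and identified it with the solution of a free boundary problem provided a regular solution exists. With one particle per site, $d=1$ and exchange rate $1/2$, one obtains the exclusion process with free boundaries of De Masi, Ferrari and Presutti [10]; see [6, Section 15.4] for both models. In [10] the hydrodynamic limit is constructed, the free boundary problem is conjectured, and the stationary mean of $X-Y+1$ is shown to equal $1/(2\lambda)$, in agreement with Fick's law. Both papers rely on the linearity of the bulk equation and on order preserving couplings.

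We treat interacting species, for which both tools are lost, in every dimension. For all exchange rates in the non-gradient class of Funaki, Uchiyama and Yau [14] we prove the following.

- When $\lambda=\kappa/N$, the diffusively rescaled density converges for all times to the unique weak solution of a nonlinear free boundary problem, and $X/N$ and $Y/N$ converge to the free boundaries. For $d\ge2$ these are hypersurfaces of unknown shape.
- The solution relaxes to a planar profile.
- The stationary mean of $\lambda(X-Y)$ converges, at an algebraic rate, to $\int_0^1D_{11}(\rho)\,d\rho$, where $D$ is the Green–Kubo matrix.

Interactions that act on extreme particles are called topological. Their hydrodynamics has been studied for current reservoirs [5, 6] and for branching with selection [2, 3, 11]. Atar [1] introduced a weak formulation through a complementarity condition, of which (4.5) below is a version. In all these works the particles move independently between selection events. For reservoirs that fix the density at the ends of a given interval, Fick's law for a non-gradient system goes back to [17]. We know of no earlier hydrodynamic limit with topological interactions for non-gradient or non-attractive dynamics.

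## 2. Model and Results

**Configurations.** Let $\Gamma=\mathbb Z\times(\mathbb Z/n\mathbb Z)^{d-1}$, with sites $x=(x_1,y)$. There are $\nu=n^{d-1}$ rows, indexed by $y$. If $d=1$ there is one row and conditions on $n$ are void. We write $\eta(x)=1$ for colour $a$ and $\eta(x)=0$ for colour $b$. The state space $\Omega$ is the countable set of configurations that differ from $\eta^0(x)=\mathbf 1_{x_1\le0}$ at finitely many sites. Set
$$X_y=\max\{x_1:\eta(x_1,y)=1\},\qquad Y_y=\min\{x_1:\eta(x_1,y)=0\},$$
$$W_y=X_y-Y_y+1\ge0,\qquad W=\sum_yW_y,\qquad Q=\sum_x[\eta(x)-\eta^0(x)].$$

**The exchanges.** Let $\tau_x$ be the translation by $x$, and let $\eta^{x,i}$ be obtained by exchanging the colours at $x$ and $x+e_i$. For $i=1,\dots,d$ fix a strictly positive local function $c_{0,i}$ that does not depend on $\eta(0),\eta(e_i)$. Put $c_{x,i}=\tau_xc_{0,i}$ and
$$Lf(\eta)=\sum_{x,i}c_{x,i}(\eta)\,[f(\eta^{x,i})-f(\eta)].$$
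The Green–Kubo matrix is the symmetric matrix defined by
$$\theta\cdot D(\rho)\theta=\frac1{2\rho(1-\rho)}\inf_F\sum_iE_\rho\Big[c_{0,i}\Big(\theta_i[\eta(e_i)-\eta(0)]-\sum_x[\tau_xF(\eta^{0,i})-\tau_xF(\eta)]\Big)^2\Big].$$
Here $F$ runs over local functions and $E_\rho$ is the Bernoulli expectation on $\{0,1\}^{\mathbb Z^d}$. The matrix $D$ is smooth on $[0,1]$ by [4], and is uniformly positive definite [12]. We set
$$A(\rho)=\int_0^\rho D(s)\,ds,\qquad \bar D=A_{11}(1).$$

**The colour changes.** Let $H_y^{\rm right}$ and $H_y^{\rm left}$ change the colour at $(X_y,y)$ and at $(Y_y,y)$ respectively. The process $\eta_t$ has generator $L+\lambda G$, where
$$Gf(\eta)=\sum_y[f(H_y^{\rm right}\eta)+f(H_y^{\rm left}\eta)-2f(\eta)].$$
Thus colour changes occur at the rings of $2\nu$ independent Poisson clocks. The quantities $\max_yX_y$ and $-\min_yY_y$ increase only by unit steps, at rate at most $(\max c+\lambda)\nu$. In particular there is no explosion.

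**The initial condition.** Macroscopic points are $z=(r,q)\in\mathbb X=\mathbb R\times\mathbb T^{d-1}$, and $\chi(z)=\mathbf 1_{r\le0}$. Let $\rho_0:\mathbb X\to[0,1]$ be measurable and equal to $\chi$ for $|r|>K_0$. In the hydrodynamic scaling $n=N$ and $\lambda=\kappa/N$, with $\kappa>0$ fixed. The initial configurations are deterministic, agree with $\eta^0$ for $|x_1|>K_0N$, and satisfy
$$N^{-d}\sum_x\varphi(x/N)\eta_0(x)\to\int\varphi\rho_0,\qquad\varphi\in C_c(\mathbb X).$$

**The free boundary problem.** Given a density $\rho_t(r,q)$, define
$$U_t(q)=\operatorname{ess\,sup}\{r:\rho_t(r,q)>0\},\qquad V_t(q)=\operatorname{ess\,inf}\{r:\rho_t(r,q)<1\}.$$
Note that $V\le U$.

**Definition 2.1.** A function $\rho:[0,\infty)\times\mathbb X\to[0,1]$ is a *solution* if $\rho-\chi\in C([0,\infty);L^1(\mathbb X))$, if $\nabla\rho\in L^2(dt\,dz)$ and $U-V\in L^1(dt\,dq)$ on bounded time intervals, and if in the sense of distributions
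$$\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho)+\kappa\,\partial_r\mathbf 1_{\{V_t(q)<r<U_t(q)\}}.\tag{2.1}$$

The last term is $\kappa(\delta_V-\delta_U)$. If the two graphs are smooth, (2.1) says that $\rho$ solves the nonlinear diffusion equation between them, with
$$\begin{aligned}\rho&=1,&-(1,-\nabla_qV)\cdot D(\rho)\nabla\rho&=\kappa&&\text{at }r=V_t(q),\\ \rho&=0,&-(1,-\nabla_qU)\cdot D(\rho)\nabla\rho&=\kappa&&\text{at }r=U_t(q).\end{aligned}$$
For $d=1$ and $D=1/2$ this is the problem conjectured in [10].

**Theorem 2.1.** *There is a unique solution $\rho$ with initial value $\rho_0$, and it is continuous for $t>0$. In the hydrodynamic scaling, for all $t,T>0$ and $\varphi\in C_c(\mathbb X)$, the following limits hold in probability:*
$$N^{-d}\sum_x\varphi(x/N)\eta_{N^2t}(x)\to\int\varphi\rho_t,\tag{2.2}$$
$$\int_0^T\!\!\int_{\mathbb T^{d-1}}1\wedge\Big(\Big|\frac{X_{\lfloor Nq\rfloor}(\eta_{N^2t})}N-U_t(q)\Big|+\Big|\frac{Y_{\lfloor Nq\rfloor}(\eta_{N^2t})}N-V_t(q)\Big|\Big)\,dq\,dt\to0.\tag{2.3}$$

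Define $\rho_*$ by $A_{11}(\rho_*(r))=\min\{\bar D,\kappa(r_*-r)^+\}$, with $r_*$ chosen so that $\int(\rho_*-\chi)\,dr=0$. Its translates are stationary solutions, with overlap $\bar D/\kappa$.

**Theorem 2.2.** *Let $m=\int(\rho_0-\chi)$. There is a constant $C$, depending on $\rho_0$, $\kappa$ and the rates, such that $\|\rho_t-\rho_*(\cdot-m)\|_{L^1(\mathbb X)}\le Ct^{-1/2}$ for all $t>0$.*

A horizontal unit translation changes $Q$ by $\nu$. We may therefore view the process modulo horizontal translations as a Markov chain on $\hat\Omega=\{0\le Q<\nu\}$.

**Theorem 2.3.** *There are $\lambda_0,\gamma,C>0$, depending only on $d$ and the exchange rates, with the following property. If $\lambda\le\lambda_0$ and $n\ge\lambda^{-1/2}$, the chain on $\hat\Omega$ has a unique invariant probability $\mu$, and for every row $y$*
$$\Big|\lambda\,\mu(X_y-Y_y)-\int_0^1D_{11}(\rho)\,d\rho\Big|\le C\lambda^\gamma.\tag{2.4}$$
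*If $d=1$ and $\lambda=\kappa/N$, then under $\mu$ the rescaled density converges weakly in probability to $\rho_*$, and $\mu\big(|\lambda(X-Y)-\bar D|\big)\to0$.*

The non-gradient method [21, 22] needs entropy production of order $N^d$. This cannot be expected here, since a density vanishing linearly at a boundary has $\int|\nabla\rho|^2/\rho=\infty$. We prove instead an exponential estimate that loses a factor $\log^2N$ and uses nothing about the colour changes except that each affects one site. The loss is absorbed in two places. On small scales we use the quantitative homogenization theorem of Funaki, Gu and Wang [13]; this is the reason for assuming Bernoulli reversibility. On scales between $N/(\log N)^C$ and $N$, where the two-block estimate no longer applies, compactness comes from the equation itself.

Uniqueness and Theorem 2.2 are proved in Section 5, and Theorem 2.3 in Section 6.

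## 3. Microscopic inequalities

**The setup.** The operator $L$ is symmetric for the counting measure on $\Omega$. Let $\|\cdot\|$ be the norm of $\ell^2(\Omega)$, and write
$$(\Phi,f^2)=\sum_\eta\Phi(\eta)f(\eta)^2,\qquad\mathcal E(f)=\frac12\sum_{\eta,x,i}c_{x,i}(\eta)[f(\eta^{x,i})-f(\eta)]^2.$$
The currents are $j_{x,i}=c_{x,i}[\eta(x)-\eta(x+e_i)]$.

For $k\ge2$ let $\Lambda=\Lambda_k=[-k,k]^d\cap\mathbb Z^d$ and $\Lambda^i=\{x\in\Lambda:x+e_i\in\Lambda\}$. We always take $n/k$ so large that $\Lambda$, enlarged by the range of the rates, embeds in $\Gamma$. Let $\bar\eta$ be the average of $\eta$ over $\Lambda$. Let $m_i$ and $\bar j_i$ be the averages of $\eta(x)$ and $j_{x,i}$ over $x\in\Lambda^i$. For $B\subset\Gamma$, let $\mathcal N_B(\eta)$ be the number of $x\in B$ such that $x+\Lambda$ contains both colours. Constants $C$, including exponents as in $k^C$, may change from line to line.

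### 3.1. Replacement of the current

A *sector* is a set of configurations with prescribed colours outside $\Lambda$ and prescribed $\bar\eta$. Let $\langle\cdot\rangle$ be the uniform average on a sector, and $L_\Lambda$ the generator of the exchanges inside $\Lambda$. Its spectral gap is at least $(Ck^2)^{-1}$ on every sector [21]. For $\langle\Phi\rangle=0$ put $\|\Phi\|_{-1}^2=\langle\Phi(-L_\Lambda)^{-1}\Phi\rangle$.

The next statement combines Theorem 1.3 of [13], for the correctors constructed there, with the variance estimate (7.6)–(7.7) of that paper. The variance estimates and the supremum bound on the correctors are also presented in [12, Sections 4 and 6].

**Theorem 3.1 (Funaki, Gu and Wang).** *There are $\alpha,C>0$ and, for each $\ell\ge2$, functions $F_1^\ell,\dots,F_d^\ell$ of the colours in $\Lambda_{\ell-1}$, bounded by $\ell^C$, such that for $k\ge2\ell$ and on every sector*
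$$\frac1{|\Lambda|}\Big\|\sum_{x\in\Lambda^i}j_{x,i}+\sum_lD_{il}(\bar\eta)\sum_{x\in\Lambda^l}[\eta(x+e_l)-\eta(x)]+L\!\!\sum_{x\in\Lambda_{k-\ell}}\!\!\tau_xF_i^\ell\Big\|_{-1}^2\le C(\ell^{-\alpha}+\ell^Ck^{-\alpha}).$$

**Lemma 3.2.** *There is $\beta>0$ such that for all large $k$ there are functions $u_i$ of the colours in $\Lambda_{k-1}$, with $|u_i|\le k^C$, for which*
$$R_i:=\bar j_i+\sum_l[A_{il}(\tau_{e_l}m_l)-A_{il}(m_l)]+Lu_i\tag{3.1}$$
*satisfies, for all $B\subset\Gamma$ and $f\in\ell^2(\Omega)$,*
$$\sum_{x\in B}|(\tau_xR_i,f^2)|\le Ck^{-\beta}(\mathcal N_B,f^2)^{1/2}\mathcal E(f)^{1/2}+k^C\mathcal E(f).\tag{3.2}$$
*Moreover $|R_i|\le k^C$, and $R_i=0$ when $\Lambda$ has only one colour.*

*Proof.* Take $\ell$ to be a small power of $k$, and $u_i=|\Lambda^1|^{-1}\sum_{x\in\Lambda_{k-\ell}}\tau_xF_i^\ell$. The last assertion is then clear. The function in Theorem 3.1, divided by $|\Lambda^1|$, differs from $R_i$ by the sum over $l$ of
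$$E_l=A_{il}(\tau_{e_l}m_l)-A_{il}(m_l)-D_{il}(\bar\eta)(\tau_{e_l}m_l-m_l).$$
Reflection in the $l$-th coordinate shows that $\langle E_l\rangle=0$. Since $m_l$ and $\tau_{e_l}m_l$ are within $C/k$ of $\bar\eta$, we have $|E_l|\le Ck^{-1}|\tau_{e_l}m_l-m_l|$.

The quantity $|\Lambda^l|(\tau_{e_l}m_l-m_l)$ is a sum of $(2k+1)^{d-1}$ differences between sites on opposite faces. These differences are orthogonal by exchangeability. Hence $\langle E_l^2\rangle\le Ck^{-d-3}$, and the spectral gap gives $\|E_l\|_{-1}^2\le Ck^{-d-1}$. It follows that $\|R_i\|_{-1}\le Ck^{-\beta}|\Lambda|^{-1/2}$ for some $\beta>0$.

On each sector $\langle R_if^2\rangle=2\langle f\rangle\langle R_if\rangle+\langle R_i(f-\langle f\rangle)^2\rangle$. Using the gap again,
$$|\langle R_if^2\rangle|\le Ck^{-\beta}|\Lambda|^{-1/2}\langle f^2\rangle^{1/2}\langle-fL_\Lambda f\rangle^{1/2}+k^C\langle-fL_\Lambda f\rangle.$$
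Multiply by the cardinality of the sector, and sum over sectors containing both colours and over the translates $x\in B$. Each bond lies in at most $|\Lambda|$ translates, so Cauchy–Schwarz gives (3.2). ∎

### 3.2. Rearranging blocks

Let $\pi$ be a product of at most $\ell$ nearest neighbour exchanges, and $\pi_x$ its translate by $x$. The triangle inequality and the invariance of the counting measure give
$$\sum_x\|f\circ\pi_x-f\|^2\le C\ell^2\mathcal E(f).\tag{3.3}$$
Let $\Sigma=\{0,e_1,\dots,(|\Lambda|-1)e_1\}$, a horizontal segment with as many sites as $\Lambda$.

**Lemma 3.3.** *For all $f\in\ell^2(\Omega)$, $\ (\mathcal N_\Gamma,f^2)\le2(W+\nu|\Lambda|,f^2)+k^C\mathcal E(f)$.*

*Proof.* Choose an involution $\pi$ that maps $\Lambda$ onto $\Sigma$ and is a product of at most $k^C$ nearest neighbour exchanges. Let $M_x$ and $M_x'$ be the indicators that $x+\Lambda$ and $x+\Sigma$ contain both colours. Then
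$$(M_x,f^2)=(M_x',(f\circ\pi_x)^2)\le2(M_x',f^2)+2\|f\circ\pi_x-f\|^2.$$
If $M_x'=1$ then $Y_y-|\Lambda|<x_1\le X_y$. Thus $\sum_xM_x'\le W+\nu|\Lambda|$, and (3.3) completes the proof. ∎

The next lemma is a quantitative form of the two-block estimate of [15].

**Lemma 3.4.** *Let $\sigma:\Lambda\to\Lambda'\subset\Gamma$ be a bijection that moves each site by at most $\ell$. Let $\Delta$ be the difference of the averages of $\eta$ over $\Lambda$ and $\Lambda'$. For finite $B$,*
$$\sum_{x\in B}(\tau_x\Delta^2,f^2)\le C\ell^2\mathcal E(f)+2|B|\,|\Lambda|^{-1}\|f\|^2.$$

*Proof.* Fix $x\in\Lambda$, and let $\pi$ exchange $x$ and $\sigma(x)$. The function $\delta_x=\eta(x)-\eta(\sigma(x))$ is odd under $\pi$, and $|\Delta\circ\pi-\Delta|\le2/|\Lambda|$. Therefore
$$\begin{aligned}(\delta_x\Delta,f^2)&\le\tfrac12\sum_\eta|\Delta|\,|f^2-(f\circ\pi)^2|+|\Lambda|^{-1}\|f\|^2\\&\le\tfrac12(\Delta^2,f^2)+\|f\circ\pi-f\|^2+|\Lambda|^{-1}\|f\|^2.\end{aligned}$$
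The average of the left side over $x\in\Lambda$ is $(\Delta^2,f^2)$. Absorb the first term on the right, sum over translates, and use (3.3). ∎

### 3.3. The cost of the colour changes

We now work in the hydrodynamic scaling, with $T$ fixed and $N$ large. The following estimate combines the Feynman–Kac argument of [16] with an exponential weight as in [8]. Put $S(r)=\max\{-1,\min\{1,r\}\}$.

**Proposition 3.5.** *Suppose that $|\Phi|\le N^{d+1}$, that $\vartheta\ge0$, and that $(\Phi,f^2)\le\mathcal E(f)+\vartheta\|f\|^2$ for all finitely supported $f$. Then for $t\le T$,*
$$\mathbb E\Big(\int_0^{N^2t}\Phi(\eta_s)\,ds\Big)^+\le\vartheta TN^2+CN^d\log^2N.$$

*Proof.* Let $M=N^{d+2}$, and let $\Omega_M$ be the finite set of configurations that agree with $\eta^0$ for $|x_1|>M$. Let $\mathcal X$ be the event that, up to time $N^2T$, the process stays in $\Omega_M$ and the colour clocks ring at most $4\kappa TN^d$ times. Poisson tail bounds give $\mathbb P(\mathcal X^c)\le Ce^{-N/C}$. By Jensen's inequality it suffices to prove
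$$\mathbb E\Big[\mathbf 1_{\mathcal X}\exp\int_0^{N^2t}\Phi(\eta_s)\,ds\Big]\le\exp\{\vartheta TN^2+CN^d\log^2N\}.\tag{3.4}$$

Condition on a realization of the colour clocks with at most $4\kappa TN^d$ rings. Let $p_s(\eta)$ be the conditional expectation of $\exp\int_0^s\Phi$ on the event that $\eta_s=\eta$ and the process has not left $\Omega_M$. Define
$$\Psi(\eta)=\sum_xS(x_1/N)[\eta(x)-\eta^0(x)],\qquad\theta=\log M,\qquad f_s=e^{\theta\Psi}p_s.$$
All terms of $\Psi$ are nonnegative, and $\|f_0\|\le e^{C\theta N^d}$.

Between rings, $\partial_sp_s=\mathbf 1_{\Omega_M}(L+\Phi)p_s$. By symmetry of $L$,
$$\frac12\frac d{ds}\|f_s\|^2=(\Phi,f_s^2)-\mathcal E(f_s)+\sum_{\eta,x,i}c_{x,i}f_s(\eta)f_s(\eta^{x,i})\big\{\cosh\big(\theta[\Psi(\eta^{x,i})-\Psi(\eta)]\big)-1\big\}.$$
Only $2N^d$ bonds can change $\Psi$, each by at most $1/N$. The right side is therefore at most $(\vartheta+C\theta^2N^{d-2})\|f_s\|^2$.

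At a ring, $p_s$ is pushed forward by a map that changes one site, and is then restricted to $\Omega_M$. Each configuration has at most $(2M+1)\nu$ preimages in $\Omega_M$, and $\Psi$ changes by at most one. So $\|f_s\|$ is multiplied by at most $e^\theta\sqrt{(2M+1)\nu}\le N^C$.

Together these bounds give $\|f_s\|\le\exp\{\vartheta TN^2+CN^d\log^2N\}$ for $s\le N^2T$. Finally,
$$\Big(\sum_\eta p_s(\eta)\Big)^2\le\|f_s\|^2\sum_{\eta\in\Omega_M}e^{-2\theta\Psi(\eta)}\le\|f_s\|^2\,2^{(2N+1)\nu}(1+M^{-2})^{(2M+1)\nu}\le\|f_s\|^2e^{CN^d}.$$
This proves (3.4). ∎

## 4. Proof of Theorem 2.1

Fix $T$. Let $k$ be a positive power of $N$, so small that every factor $k^C$ below is at most $N^{1/4}$. For $x=(x_1,y)=\lfloor Nz\rfloor$ set
$$\bar\eta_t^N(z)=\tau_x\bar\eta,\qquad g_+^N(t,z)=\mathbf 1_{x_1\le X_y},\qquad g_-^N(t,z)=\mathbf 1_{x_1<Y_y},$$
all evaluated at $\eta_{N^2t}$, and let $g^N=g_+^N-g_-^N\ge0$. Constants may depend on $T$ and on the size of the compact region under consideration.

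### 4.1. An approximate equation

For smooth $\varphi$ with $\nabla\varphi=0$ for $|r|\ge K$, define
$$\varepsilon_t^N(\varphi)=\int\varphi\,(\bar\eta_t^N-\bar\eta_0^N)-\int_0^t\!\!\int\big[A(\bar\eta^N):\nabla^2\varphi-\kappa g^N\partial_r\varphi\big].$$

**Proposition 4.1.** *There is $\gamma>0$ such that $\sup_{t\le T}\mathbb E|\varepsilon_t^N(\varphi)|\le C\|\varphi\|_{C^3}N^{-\gamma}$.*

*Proof.* Assume $\|\varphi\|_{C^3}=1$, and apply Dynkin's formula for the generator $N^2(L+\lambda G)$ to
$$N^{-d}\sum_x\varphi(x/N)[\eta(x)-\eta^0(x)].$$
The increment of this function is $\int\varphi(\bar\eta_t^N-\bar\eta_0^N)+O(k/N)$. The martingale has variance $O(N^{-d})$. The drift due to colour changes is
$$\kappa N^{1-d}\sum_y\big[\varphi(Y_y/N,y/N)-\varphi(X_y/N,y/N)\big]=-\kappa\int g^N\partial_r\varphi+O(1/N).$$
The drift due to exchanges is
$$N^{2-d}\sum_{x,i}\Big[\varphi\Big(\frac{x+e_i}N\Big)-\varphi\Big(\frac xN\Big)\Big]j_{x,i}=N^{1-d}\sum_{x,i}\partial_i\varphi(x/N)\,\tau_x\bar j_i+O(k^2/N).$$
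There is no first order Taylor error, because the midpoints of the bonds averaged in $\bar j_i$ are symmetric about the origin. We substitute (3.1) for $\bar j_i$ and treat the three resulting terms.

After summation by parts, the terms containing $A$ give $\int A(\bar\eta^N):\nabla^2\varphi+O(1/k)$.

The terms containing $Lu_i$ equal $-N^2L\Theta$, where $\Theta=N^{-1-d}\sum_{x,i}\partial_i\varphi(x/N)\tau_xu_i$. We have $|\Theta|\le Ck^C/N$, and each jump changes $\Theta$ by at most $k^CN^{-1-d}$. Hence $N^2\lambda|G\Theta|\le Ck^C/N$, and the martingale of $\Theta$ has variance at most $Ck^CN^{-d}$. By Dynkin's formula the time integral of $N^2L\Theta$ is $O(k^CN^{-1/2})$ in $L^1(\mathbb P)$.

For the remaining terms let $\Phi=\pm k^\beta N^{-1}\sum_x\partial_i\varphi(x/N)\tau_xR_i$. The sum runs over a set $B$ of $O(N^d)$ sites, so (3.2) gives
$$(\Phi,f^2)\le CN^{d/2-1}\|f\|\,\mathcal E(f)^{1/2}+\tfrac12\mathcal E(f)\le\mathcal E(f)+CN^{d-2}\|f\|^2.$$
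Proposition 3.5, applied with both signs, yields
$$\mathbb E\Big|\int_0^tN^{1-d}\sum_x\partial_i\varphi(x/N)\tau_xR_i(\eta_{N^2s})\,ds\Big|\le Ck^{-\beta}\log^2N.\qquad∎$$

Likewise, apply Proposition 3.5 to a small multiple of $\ell^{-2}\sum_{|x_1|\le KN}\tau_x\Delta^2$, with $\Delta$ as in Lemma 3.4. This gives
$$\mathbb E\int_0^TN^{-d}\sum_{|x_1|\le KN}\tau_x\Delta^2(\eta_{N^2t})\,dt\le C\big(k^{-d}+\ell^2N^{-2}\log^2N\big).\tag{4.1}$$

### 4.2. Compactness

We use the parabolic form of Meyers' estimate [20]. Let $\mathsf a(t,z)$ be measurable and symmetric, with the same ellipticity bounds as $D$. There is $p\in(1,2)$, depending only on these bounds and on $d$, such that on a flat torus, for $\xi\in L^2$, the energy solution of
$$\partial_tv=\nabla\cdot(\mathsf a\nabla v+\xi),\quad v_0=0,\qquad\text{satisfies}\qquad\|\nabla v\|_{L^p}\le C\|\xi\|_{L^p}.\tag{4.2}$$
Indeed, after rescaling time we have $\|\mathsf a-I\|_\infty<1$. The operator $\nabla(\partial_t-\nabla\cdot\nabla)^{-1}\nabla\cdot$ has norm at most one on $L^2$ and is bounded on $L^{3/2}$. By interpolation its norm on $L^p$ is at most $1+o(1)$ as $p\uparrow2$, so the term $(\mathsf a-I)\nabla v$ can be absorbed.

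Fix such a $p$ and put $h=(\log N)^{-3/(2-p)}$. Let $\phi_h$ be a smooth mollifier supported in the ball of radius $h$, and set
$$\rho^N=\phi_h*\bar\eta^N,\qquad\omega^N(t,z)=h^{-d}\int_{|z'-z|\le h}|\bar\eta_t^N(z')-\rho_t^N(z)|^2\,dz'.$$
Use (4.1) with $\Lambda'$ a translate of $\Lambda$ and $\ell=ChN$. On compact sets,
$$\mathbb E\iint\big(\omega^N+|\rho^N-\bar\eta^N|^2\big)\le Ch^2\log^2N.\tag{4.3}$$

Define the commutator
$$\xi_i^N=\sum_l\partial_l\big[\phi_h*A_{il}(\bar\eta^N)-A_{il}(\rho^N)\big].$$
Since $\int\partial_l\phi_h=0$, the $l$-th term at $z$ is the integral of $\partial_l\phi_h(z-z')$ against
$$A_{il}(\bar\eta^N(z'))-A_{il}(\rho^N(z))-D_{il}(\rho^N(z))\,[\bar\eta^N(z')-\rho^N(z)].$$
Thus $|\xi^N|\le C\omega^N/h$. As $\omega^N\le C$, (4.3) gives, on compact sets,
$$\mathbb E\iint|\xi^N|^p\le Ch^{2-p}\log^2N\to0.\tag{4.4}$$

Let $\varepsilon^N(t,z)=\varepsilon_t^N(\phi_h(z-\cdot))$. This function and its gradient are bounded by $Ch^{-3}$, and their absolute values have expectation at most $Ch^{-d-4}N^{-\gamma}$. Hence both tend to zero in $L^2_{\rm loc}$, in mean square. By definition,
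$$\rho_t^N-\varepsilon_t^N=\rho_0^N+\int_0^t\nabla\cdot J^N,\qquad J^N=D(\rho^N)\nabla\rho^N+\xi^N+\kappa(\phi_h*g^N)e_1.$$

Finally, if $g_+^N=0$ at $x$, the segment $x+\Sigma$ contains only $b$'s. If $g_-^N=1$, the segment $x-\Sigma$ contains only $a$'s. So (4.1), with $\Lambda'=\pm\Sigma$, shows that $(1-g_+^N)\bar\eta^N$ and $g_-^N(1-\bar\eta^N)$ tend to zero in $L^2_{\rm loc}$, in mean square.

Place the processes on one probability space. Every subsequence has a further subsequence along which all the preceding errors vanish almost surely. We include among them $\varepsilon_t^N(\varphi)$, for a.e. $t$ and for a countable dense family of the test functions of Proposition 4.1. Fix such a subsequence and such a realization. The rest of the argument is deterministic.

Let $\zeta\in C_c^\infty(\mathbb X)$, and regard $v=\zeta(\rho^N-\varepsilon^N)$ as a function on a large torus. Then $\partial_tv=\nabla\cdot(\zeta J^N)-\nabla\zeta\cdot J^N$. With $A^N=\phi_h*A(\bar\eta^N)$ we have
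$$\zeta\nabla\rho^N=\nabla v+\nabla(\zeta\varepsilon^N)-\rho^N\nabla\zeta,$$
$$\nabla\zeta\cdot J^N=\nabla\cdot(A^N\nabla\zeta)-A^N:\nabla^2\zeta+\kappa(\phi_h*g^N)\partial_r\zeta.$$
Consequently
$$\partial_tv=\nabla\cdot\big(D(\rho^N)\nabla v+\zeta\xi^N+F\big)+F_0,$$
with $F$, $F_0$ and $v_0$ bounded in $L^2$ uniformly in $N$.

Write $v=v'+v''$, where $v''$ solves (4.2) with $\mathsf a=D(\rho^N)$ and $\xi=\zeta\xi^N$. It has mean zero, so $v''\to0$ in $L^p$ by (4.4). By the energy estimate $v'$ is bounded in $L^2(0,T;H^1)$, and $\partial_tv'$ is bounded in $L^2(0,T;H^{-1})$. The Aubin–Lions lemma makes $v'$ precompact in $L^2$.

Since $0\le\bar\eta^N\le1$, we conclude that $\bar\eta^N$ is precompact in $L^2_{\rm loc}([0,T]\times\mathbb X)$, and that each limit point $\rho$ has $\nabla\rho\in L^2_{\rm loc}$.

### 4.3. Properties of the limit points

Pass to a subsequence along which $\bar\eta^N\to\rho$ and $g_\pm^N\to g_\pm$ weakly-$*$. The functions $g_\pm$ are nonincreasing in $r$, and
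$$(1-g_+)\rho=0,\qquad g_-(1-\rho)=0.\tag{4.5}$$
Hence, almost everywhere, $g_+=1$ for $r<U$ and $g_-=0$ for $r>V$. With $g=g_+-g_-\ge0$, the approximate equation becomes
$$\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho+\kappa ge_1).\tag{4.6}$$
We take the weakly continuous version of $\rho$, whose initial value is $\rho_0$.

**Integrability.** Let $\varphi_K(r)$ be odd, nondecreasing and zero for $|r|\le K_0+1$. Choose it with $\varphi_K'=1$ for $K_0+2\le|r|\le K$, with $\varphi_K'=0$ for $|r|\ge K+1$, and with $\int|\varphi_K''|\le4$. Since $\varphi_K(\bar\eta_t^N-\chi)\ge0$, the approximate equation and Fatou's lemma give
$$\int\varphi_K(\rho_t-\chi)+\kappa\int_0^t\!\!\int g\varphi_K'\le Ct.$$
Letting $K\to\infty$, we obtain
$$g\in L^1([0,T]\times\mathbb X),\qquad\sup_{t\le T}\int(1+|r|)\,|\rho_t-\chi|<\infty.\tag{4.7}$$

Let $\tilde\chi$ be smooth and equal to $\chi$ for $|r|\ge1$. Test (4.6) with $\zeta^2(\rho-\tilde\chi)$, where $\zeta\uparrow1$ and $|\nabla\zeta|\le1$. Since $g$ and $\rho-\tilde\chi$ are in $L^2$, this gives $\nabla\rho\in L^2$. Then $\partial_t\rho\in L^2(0,T;H^{-1})$, so $\rho-\chi$ is continuous in time with values in $L^2$. By (4.7) it is also continuous with values in $L^1$.

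It remains to exclude colour changes at a macroscopic distance from the overlap.

**Lemma 4.2.** *Almost everywhere, $g_+=\mathbf 1_{r<U}$ and $g_-=\mathbf 1_{r<V}$.*

*Proof.* We use two facts from De Giorgi–Nash–Moser theory ([18, Chapter III], [19, Chapter VI]), for bounded measurable uniformly elliptic $\mathsf a$:

1. Bounded weak solutions of $\partial_tv=\nabla\cdot(\mathsf a\nabla v+F)$, with $F$ bounded, obey interior Hölder estimates that depend only on these bounds.
2. A nonnegative weak subsolution of $\partial_tv=\nabla\cdot(\mathsf a\nabla v)$ is bounded on a parabolic cylinder by a constant times its average over the doubled cylinder.

By the first fact, $\rho$ is uniformly continuous away from $t=0$.

We show that $g=0$ for $r>U$. Fix rationals $r_0<r_1$ and let $\mathcal Z=\{(t,q):U_t(q)\le r_0\}$. Let $(t_0,q_0)\in\mathcal Z$, with $0<t_0<T$, be a density point of $\mathcal Z$ for the cylinders
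$$P_\delta=\{|t-t_0|<\delta^2,\ |q-q_0|<\delta\}.$$
For small $\delta$, uniform continuity gives $\rho<1$ whenever $(t,q)\in P_{2\delta}$ and $r\ge r_0$. In this region $g=g_+$ by (4.5), so $\partial_rg\le0$ and $\rho$ is a subsolution. Put
$$I(\delta)=|P_\delta|^{-1}\int_{P_\delta}\int_{r_1-\delta}^\infty\rho\,dr\,dt\,dq<\infty.$$
For small $\delta$ the inner integral vanishes on $\mathcal Z$. The second fact therefore gives
$$I(\delta)\le\frac{|P_\delta\setminus\mathcal Z|}{|P_\delta|}\int_{r_1-\delta}^\infty\sup_{(t,q)\in P_\delta}\rho_t(r,q)\,dr\le C\frac{|P_\delta\setminus\mathcal Z|}{|P_\delta|}\,I(2\delta).$$
The prefactor tends to zero, so $I(\delta)=o(\delta^2)$ along dyadic $\delta$.

Let $\varphi(r)$ be smooth and nondecreasing, zero for $r\le r_1$ and constant for large $r$. Let $\zeta_\delta(t,q)\ge0$ be a fixed smooth bump rescaled to $P_\delta$. By (4.7) we may test (4.6) with $\varphi\zeta_\delta$. Since $|A(\rho)|\le C\rho$,
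$$\kappa\iint g\varphi'\zeta_\delta=\iint\big[\rho\,\partial_t(\varphi\zeta_\delta)+A(\rho):\nabla^2(\varphi\zeta_\delta)\big]\le C\delta^{-2}|P_\delta|\,I(\delta)=o(|P_\delta|).$$
Lebesgue's differentiation theorem gives $\int g\varphi'\,dr=0$ a.e. on $\mathcal Z$. Countably many choices of $r_0,r_1,\varphi$ show that $g=0$ a.e. on $\{r>U\}$.

The same argument applied to $1-\rho_t(-z)$ gives $g=0$ a.e. on $\{r<V\}$. Together with (4.5), this proves the lemma. ∎

Every limit point is thus a solution on $[0,T]$, continuous for $t>0$. It is unique by Proposition 5.1 below. In particular the solutions for different $T$ are consistent, which gives global existence.

The subsequence argument now shows that, in probability, $\bar\eta^N\to\rho$ in $L^2_{\rm loc}$ and $g_\pm^N\to g_\pm$ weakly. As the limits $g_\pm$ are indicators, the latter convergence holds in $L^1_{\rm loc}$. This is (2.3), since $U$ and $V$ are finite a.e. Proposition 4.1 at a fixed time $t$ gives (2.2). ∎

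## 5. Macroscopic inequalities

### 5.1. Contraction

**Proposition 5.1.** *If $\rho^1,\rho^2$ are solutions on $[0,T]$, then $\|\rho_t^1-\rho_t^2\|_{L^1}$ is nonincreasing in $t$.*

Equation (2.1) resembles the evolutionary dam problem [7], and we use the classical method of testing with an approximate sign. The point is that the sources may lie where $\rho^1=\rho^2$. We shall be free to choose the sign there.

*Proof.* Let $w=\rho^1-\rho^2$. Take a smooth compactly supported $\sigma(t,z)$ with $|\sigma|\le1$, and test the equation for $w$ on $[t_1,t_2]$ with
$$s_\epsilon=S(w/\epsilon+\sigma),\qquad0<\epsilon<1.$$
This is allowed because $w\in L^2(0,T;H^1)$ and $\partial_tw\in L^2(0,T;H^{-1})$. By the chain rule for $w+\epsilon\sigma$, the time derivative term converges to $\|w_{t_2}\|_{L^1}-\|w_{t_1}\|_{L^1}$ as $\epsilon\to0$.

The diffusion term is
$$-\iint S'(w/\epsilon+\sigma)\,\big[D(\rho^1)\nabla w+(D(\rho^1)-D(\rho^2))\nabla\rho^2\big]\cdot(\epsilon^{-1}\nabla w+\nabla\sigma).$$
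Its integrand vanishes a.e. outside $\{0<|w|\le2\epsilon\}$. Drop the nonpositive term quadratic in $\nabla w$. Since $D$ is Lipschitz, the rest is at most
$$C\iint_{0<|w|\le2\epsilon}(|\nabla w|+|\nabla\rho^2|)(|\nabla w|+|\nabla\sigma|)\to0.$$

For a.e. $(t,q)$ both solutions are continuous in $r$, so the source term is obtained by evaluating $s_\epsilon$ at the four boundaries. In the limit,
$$\|w_{t_2}\|_{L^1}-\|w_{t_1}\|_{L^1}\le\kappa\int_{t_1}^{t_2}\!\!\int\big[s(U^2)-s(U^1)+s(V^1)-s(V^2)\big]\,dq\,dt,\tag{5.1}$$
where $s=\operatorname{sign}w$ on $\{w\ne0\}$ and $s=\sigma$ on $\{w=0\}$.

The right side integrates $\sigma$ against a finite signed measure. By approximation, (5.1) holds for every Borel $\sigma$ with $|\sigma|\le1$. Choose $\sigma=1$ on
$$\{\rho^1=0,\ U^1\ge U^2\}\cup\{\rho^1=1,\ V^1\ge V^2\},$$
and $\sigma=-1$ elsewhere.

Both densities vanish at $\max(U^1,U^2)$. So $s(U^1)=1$ if $U^1\ge U^2$, and $s(U^2)=-1$ otherwise. Both densities equal one at $\min(V^1,V^2)$. So $s(V^2)=1$ if $V^1\ge V^2$, and $s(V^1)=-1$ otherwise. In every case the integrand in (5.1) is nonpositive. ∎

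### 5.2. Proof of Theorem 2.2

Let $g=\mathbf 1_{V<r<U}$ and
$$J=D(\rho)\nabla\rho+\kappa ge_1,\qquad Z=\nabla A_{11}(\rho)+\kappa e_1.$$
The field $J$ vanishes where $g=0$, so $J\in L^1\cap L^2$ on bounded time intervals. In particular $\int(\rho_t-\chi)=m$ for all $t$. Consider
$$\mathcal G(\rho)=\int_{\mathbb X}\int_{\chi(z)}^{\rho(z)}[A_{11}(s)+\kappa r]\,ds\,dz\ \ge\ \int(\kappa|r|-\bar D)\,|\rho-\chi|\ \ge\ -C.$$
Test (2.1) with $A_{11}(\rho)+\kappa KS(r/K)$ times a spatial cutoff. Remove the cutoff and then let $K\to\infty$, using monotone convergence for the first moment. We obtain
$$\mathcal G(\rho_t)-\mathcal G(\rho_0)=-\int_0^t\!\!\int Z\cdot J.$$
Substituting $\nabla\rho=(Z-\kappa e_1)/D_{11}$ on $\{g=1\}$ gives
$$Z\cdot J=g\,\frac{Z\cdot D(\rho)Z}{D_{11}(\rho)}-\kappa\sum_{i\ge2}\partial_iA_{i1}(\rho).$$
The last sum integrates to zero by periodicity. Hence $I_t=\int g|Z|^2\,dz$ is integrable over $(0,\infty)$.

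For a.e. $t$ with $I_t\le1$, put $\epsilon(q)=\int_V^U|Z|\,dr$. Integration of $Z_1$ along a line gives
$$|A_{11}(\rho)-\kappa(U-r)|\le\epsilon(q)\ \text{ on }[V,U],\qquad|\bar D-\kappa(U-V)|\le\epsilon(q).\tag{5.2}$$
Since $(\int\epsilon)^2\le I_t\int(U-V)$, the second inequality implies $\int\epsilon\le C\sqrt{I_t}$.

By (5.2), $\rho_t(\cdot,q)$ is within $C\epsilon(q)$ in $L^1(\mathbb R)$ of a translate of $\rho_*$. Comparing masses, we may take the translate by $m(q)=\int(\rho_t-\chi)\,dr$. We have $|\nabla m(q)|\le C\epsilon(q)$, and $m(q)$ has mean $m$. The Poincaré inequality on the torus then yields
$$\|\rho_t-\rho_*(\cdot-m)\|_{L^1}\le C\sqrt{I_t}.$$
For large $t$ this applies at some earlier time $s$ with $I_s\le C/t$. Proposition 5.1 carries the bound from $s$ to $t$. ∎

## 6. Proof of Theorem 2.3

We use the following extension of the Lyapunov function of [10]:
$$\psi(\eta)=\sum_xx_1[\eta(x)-\eta^0(x)]-\frac{Q(Q+\nu)}{2\nu}.$$
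A unit shift to the right increases both terms by $Q+\nu$, so $\psi$ is translation invariant. Direct computation gives
$$L\psi=\sum_xj_{x,1},\qquad G\psi=-W+\nu-1.\tag{6.1}$$

Let $\mathcal M(\eta)$ be the number of bonds joining different colours. The contribution $Q_y$ of row $y$ to $Q$ lies in $[Y_y-1,X_y]$. Comparing neighbouring rows along a path gives $|Q_y-Q_{y'}|\le\mathcal M$. Thus
$$|X_y-Q/\nu|,\ |Y_y-Q/\nu|\le W+\mathcal M+1,\tag{6.2}$$
and a colour change alters $\psi$ by at most $W+\mathcal M+2$.

We also need a balance identity. Let $p$ be invariant for jump rates $\mathsf r(\eta,\eta')$, with $\sum p(\eta)\mathsf r(\eta,\eta')<\infty$. Then
$$\sum_{\eta,\eta'}p(\eta)\mathsf r(\eta,\eta')[\phi(\eta')-\phi(\eta)]=0\tag{6.3}$$
whenever the positive parts of the terms are summable. For bounded $\phi$ this is stationarity. In general, truncate $\phi$ and apply monotone convergence to the positive and negative parts separately.

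The next proposition is proved in Appendix A.

**Proposition 6.1.** *Under the assumptions of Theorem 2.3 there is a unique invariant probability $\mu$ on $\hat\Omega$, and*
$$\mu(\mathcal M)<\infty,\qquad\mu(W)\le C\nu\lambda^{-1}\log(1/\lambda),\qquad\mathcal E(\sqrt\mu)\le C\nu\lambda\log(1/\lambda).$$

**Proof of (2.4).** Let $k$ be a positive power of $1/\lambda$, so small that all factors $k^C$ are at most $\lambda^{-1/4}$. With $u_1$ from Lemma 3.2, and $\mathbf 0,\mathbf 1$ the constant configurations, set
$$\phi=\psi+\sum_x\big[\tau_xu_1-u_1(\mathbf 1)\eta(x)-u_1(\mathbf 0)(1-\eta(x))\big].$$
The sum is finite and translation invariant, and it changes by at most $k^C$ at each jump.

Sum the translates of (3.1) with $i=1$. The terms with $l\ge2$ cancel by periodicity, and those with $l=1$ telescope to $-\nu\bar D$. With (6.1), this gives
$$L\phi=\nu\bar D+\sum_x\tau_xR_1,\qquad G\phi=-W+O(\nu k^C).$$
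By (6.2) and Proposition 6.1, identity (6.3) applies to $\mu$ and $\phi$. Therefore
$$|\lambda\mu(W)-\nu\bar D|\le\sum_x|\mu(\tau_xR_1)|+C\nu\lambda k^C.$$
Lemma 3.3 with $f=\sqrt\mu$ gives $\mu(\mathcal N_\Gamma)\le C\nu\lambda^{-1}\log(1/\lambda)$. Then (3.2) yields
$$|\lambda\mu(W)-\nu\bar D|\le C\nu\,(k^{-\beta}+\lambda k^C)\log(1/\lambda).$$
By uniqueness $\mu$ is invariant under transverse translations, so $\mu(W)=\nu\mu(W_y)$. This proves (2.4).

**The case $d=1$.** On $\hat\Omega$ we have $Q=0$, so $\eta$ agrees with $\eta^0$ outside $[-W,W]$. By (2.4), $W/N$ is tight. Along a subsequence, and in a Skorokhod representation, $W/N$ stays bounded and the rescaled density converges weakly to a random profile $\rho_0$ with $\int(\rho_0-\chi)=0$.

Run the dynamics for time $N^2t$ and apply Theorem 2.1 conditionally on the initial configurations. The variable $Q$ performs a symmetric random walk of rate $2\lambda$, so the shift needed to return to $\hat\Omega$ is of order $\sqrt N$. Hence $\rho_t$ has the same law as $\rho_0$. Letting $t\to\infty$, Theorem 2.2 gives $\rho_0=\rho_*$ almost surely.

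Since $0<\rho_*<1$ on an interval of length $\bar D/\kappa$, it follows that $(\bar D-\lambda W)^+\to0$ in probability, and hence in mean. Together with $\lambda\mu(W)\to\bar D$, this gives $\mu(|\lambda W-\bar D|)\to0$. ∎

## Appendix A. Proof of Proposition 6.1

The chain on $\hat\Omega$ is irreducible, since exchanges connect all configurations with the same $Q$ and colour changes move $Q$ by $\pm1$. Let $P_t$ be its transition function. Add resetting to $\eta^0$ at rate $\epsilon>0$. The new chain has the strictly positive invariant law
$$p=\epsilon\int_0^\infty e^{-\epsilon t}P_t(\eta^0,\cdot)\,dt.$$
The rate bound of Section 2 shows that $p(W+\mathcal M)<\infty$. Write $w=p(W)/\nu$ and $\mathcal E=\mathcal E(\sqrt p)$. We apply (6.3) to $\phi=\log p+\theta\psi$, with $\theta>0$ to be chosen.

*Exchanges.* The inequality $\log t\le2(\sqrt t-1)$ and the symmetry of $L$ give $p(L\log p)\le-2\mathcal E$. At most $W+\nu$ horizontal bonds carry a nonzero current, and $j_{x,1}$ is odd under its own exchange. By Cauchy–Schwarz,
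$$p(L\psi)=\frac12\sum_{\eta,x}j_{x,1}(\eta)[p(\eta)-p(\eta^{x,1})]\le C\sqrt{\nu(w+1)\mathcal E}.$$

*Colour changes.* For $H=H_y^{\rm right}$, the map $\eta\mapsto(H\eta,W_y(\eta))$ is injective. Indeed, the changed site is at $Y_y(H\eta)+W_y(\eta)-1$ if $W_y(\eta)>0$, and at $Y_y(H\eta)$ otherwise. The map is also injective modulo translations, and the same holds for $H_y^{\rm left}$. Jensen's inequality gives
$$\sum_\eta p(\eta)\log\frac{p(H\eta)}{p(\eta)(W_y+2)^2}\le\log\sum_{j\ge0}(j+2)^{-2}\le0.$$
Hence $p(G\log p)\le4\nu\log(w+2)$. By (6.1), $p(G\psi)\le-\nu(w-1)$.

*Resetting.* On $\hat\Omega$ we have $\psi\ge\sum_x|x_1|\mathbf 1_{\eta(x)\ne\eta^0(x)}-\nu$, so $Z_\theta=\sum_{\hat\Omega}e^{-\theta\psi}<\infty$. Since $\phi(\eta^0)\le0$, Jensen's inequality bounds the contribution of resetting by $\epsilon\log Z_\theta$.

The positive parts in all three contributions are summable, by (6.2) and by $\log^+t\le t$ applied to the same ratios. Thus (6.3) gives
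$$2\mathcal E+\theta\lambda\nu(w-1)\le C\theta\sqrt{\nu(w+1)\mathcal E}+4\lambda\nu\log(w+2)+\epsilon\log Z_\theta.$$
The first term on the right is at most $\mathcal E+C'\theta^2\nu(w+1)$. Choose $\theta=\lambda/(2C')$. For all sufficiently small $\epsilon$,
$$\mathcal E/\nu+\lambda^2w\le C\lambda\log(w+2).$$
Therefore $w\le C\lambda^{-1}\log(1/\lambda)$ and $\mathcal E\le C\nu\lambda\log(1/\lambda)$.

Since $\mathcal M\le d\,\mathcal N_\Gamma$, Lemma 3.3 with $k=2$ bounds $p(\mathcal M)$ uniformly in small $\epsilon$. By (6.2) the sublevel sets of $W+\mathcal M$ in $\hat\Omega$ are finite, so the laws $p$ are tight as $\epsilon\to0$.

If the original chain were not positive recurrent, $P_t(\eta^0,\cdot)$, and hence $p$, would tend to zero pointwise, contradicting tightness. So it has a unique invariant probability $\mu$, and $p\to\mu$. The bounds pass to $\mu$ by Fatou's lemma. ∎

## References

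1. Atar, R. A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection. arXiv:2011.07535.
2. Berestycki, J., Brunet, É., Nolen, J. and Penington, S. (2022). Brownian bees in the infinite swarm limit. *Ann. Probab.* **50**.
3. Berestycki, J., Brunet, É. and Penington, S. (2019). Global existence for a free boundary problem of Fisher–KPP type. *Nonlinearity* **32**.
4. Bernardin, C. (2002). Regularity of the diffusion coefficient for lattice gas reversible under Bernoulli measures. *Stochastic Process. Appl.* **101**.
5. Carinci, G., De Masi, A., Giardinà, C. and Presutti, E. (2014). Hydrodynamic limit in a particle system with topological interactions. *Arab. J. Math.* **3**.
6. Carinci, G., De Masi, A., Giardinà, C. and Presutti, E. (2016). *Free Boundary Problems in PDEs and Particle Systems*. Springer. arXiv:1607.08124.
7. Carrillo, J. (1994). On the uniqueness of the solution of the evolution dam problem. *Nonlinear Anal.* **22**.
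8. Davies, E. B. (1987). Explicit constants for Gaussian upper bounds on heat kernels. *Amer. J. Math.* **109**.
9. De Masi, A. and Ferrari, P. A. (2015). Separation versus diffusion in a two species system. *Braz. J. Probab. Stat.* **29**. arXiv:1412.4241.
10. De Masi, A., Ferrari, P. A. and Presutti, E. (2015). Symmetric simple exclusion process with free boundaries. *Probab. Theory Related Fields* **161**. arXiv:1304.0701.
11. De Masi, A., Ferrari, P. A., Presutti, E. and Soprano-Loto, N. (2019). Hydrodynamics of the N-BBM process. In *Stochastic Dynamics Out of Equilibrium*. Springer.
12. Funaki, T. Interface motion from Glauber–Kawasaki dynamics of non-gradient type. arXiv:2404.18364.
13. Funaki, T., Gu, C. and Wang, H. Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process. arXiv:2404.12234.
14. Funaki, T., Uchiyama, K. and Yau, H.-T. (1996). Hydrodynamic limit for lattice gas reversible under Bernoulli measures. *IMA Vol. Math. Appl.* **77**, 1–40.
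15. Guo, M. Z., Papanicolaou, G. C. and Varadhan, S. R. S. (1988). Nonlinear diffusion limit for a system with nearest neighbor interactions. *Comm. Math. Phys.* **118**.
16. Kipnis, C., Olla, S. and Varadhan, S. R. S. (1989). Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* **42**.
17. Kipnis, C., Landim, C. and Olla, S. (1995). Macroscopic properties of a stationary non-equilibrium distribution for a non-gradient interacting particle system. *Ann. Inst. H. Poincaré Probab. Statist.* **31**.
18. Ladyženskaja, O. A., Solonnikov, V. A. and Ural'ceva, N. N. (1968). *Linear and Quasi-linear Equations of Parabolic Type*. Amer. Math. Soc.
19. Lieberman, G. M. (1996). *Second Order Parabolic Differential Equations*. World Scientific.
20. Meyers, N. G. (1963). An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. *Ann. Scuola Norm. Sup. Pisa* **17**.
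21. Quastel, J. (1992). Diffusion of color in the simple exclusion process. *Comm. Pure Appl. Math.* **45**.
22. Varadhan, S. R. S. (1993). Nonlinear diffusion limit for a system with nearest neighbor interactions II. *Pitman Res. Notes Math. Ser.* **283**.
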